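# The Critical Amplitude for Dragging the Kink by a Wave-Packet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the collision of a high-frequency wave-packet with the kink of the $\phi^4$ model without assuming a small amplitude. The carrier wave tilts the double well seen by the slowly varying part of the field. We prove that the kink is dragged along at almost the speed of light if the integrated tilt exceeds its mass, and that it falls behind if the tilt is negative. For a cosine carrier this yields a sharp critical amplitude, which tends to $\sqrt{18/35}$ times the vacuum value in the limit of short flight. Weaker packets cannot hold the kink, whatever their length. Stronger ones do so when they are long enough. A two-color carrier can drag the kink at arbitrarily small amplitude.

## I. Introduction

Topological solitons describe domain walls, dislocations and extended particles [1,2], and in each of these roles they are exposed to radiation. The simplest model in which to study their response is, in dimensionless units,

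$$
\mathcal L=\tfrac12\partial_\mu\phi\,\partial^\mu\phi-W(\phi),\qquad W(\phi)=\tfrac14(\phi^2-1)^2 ,
$$

for a real field in one space dimension. The equation of motion

$$
\phi_{tt}-\phi_{xx}+W'(\phi)=0 \tag{1}
$$

has the vacua $\pm1$ and the kink solution

$$
K(x)=\tanh\frac{x}{\sqrt2},\qquad M=\int dx\,\Big[\tfrac12K'^2+W(K)\Big]=\frac{2\sqrt2}{3}.
$$

The passage of weak waves through the kink has been studied since ref. [3]. Romańczukiewicz [4] and Forgács, Lukács and Romańczukiewicz [5] showed in perturbation theory that such a wave pulls the kink towards its source, with a force of fourth order in the amplitude. In their simulations the force changes sign for strong waves. Abdelhady and Weigel [6] simulated localized wave-packets. They found that a sufficiently strong packet carries the kink along, and took this as a signal of a critical amplitude. A recent lattice study [7] concerns weak waves, and rigorous stability results such as refs. [8,9] concern small perturbations. We know of no analytic determination of the critical amplitude and no proof that dragging occurs.

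In this paper we provide both for packets of high wave number $k$. For a cosine carrier and a kink initially at distance $\tau k$, with $\tau$ small, the critical amplitude is

$$
A_c(\tau)=\sqrt{18/35}+O(\tau^2)\approx0.717 .
$$

The proofs apply to the full equation (1) and involve no expansion in the amplitude.

Several ingredients are borrowed. The oscillatory ansatz is that of non-linear geometric optics [10], and its mean value obeys the zero-mode constraint of light-front field theory [12]. Averaged equations for kinks under fast external driving were derived in ref. [11], and transport of kinks by two-frequency external forces in ref. [13]. Momentum balance is also the method of refs. [4,5].

In section II we set up the wave-packet and state the results. Section III contains the proofs, and section IV summarizes the results and their limitations.

## II. Wave-Packet

We use the coordinates $t$ and $u=t-x$, so that $u$ is the depth behind the front of the packet. Define

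$$
D=\partial_t+\partial_x,\qquad B=\partial_t-\partial_x=D+2\partial_u ,
$$

where $\partial_u=-\partial_x$ acts at fixed $t$, and $D$ is the time derivative at fixed $u$. Equation (1) becomes $BD\phi+W'(\phi)=0$.

### A. Pure wave-packet

A *carrier* is a real $2\pi$-periodic function $F(\theta)$ whose mean $\langle F\rangle$ vanishes. It defines the averaged potential

$$
V(y)=\langle W(y+F)\rangle=\tfrac14y^4-\tfrac12by^2+ry+\text{const},\qquad b=1-3\langle F^2\rangle,\quad r=\langle F^3\rangle . \tag{2}
$$

We call $F$ *admissible* if $b>0$ and $27r^2<2b^3$. Then $V$ has exactly two local minima $m_-<0<m_+$, both non-degenerate. Since $V(\pm\sqrt{2b/3})<V(0)$, they are the minima of $V$ on the two half-lines, and $V(m_\pm)<V(0)$. The *tilt* is

$$
\Delta=V(m_+)-V(m_-).
$$

It is odd in $r$, and $\partial\Delta/\partial r=m_+-m_->0$. Hence $\Delta$ has the sign of $r$, and $\Delta=2\sqrt b\,r+O(r^3)$.

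In the vacuum $-1$ the packet will be described by $\Phi(u,ku,t/k)$. The profile $\Phi(u,\theta,s)=m_-+F$ solves

$$
2\Phi_{\theta s}+W'(\Phi)=0 , \tag{3}
$$

in which $u$ is a parameter. The mean of eq. (3) is the identity $V'(m_-)=0$. The remainder is

$$
F_s=-\tfrac12\partial_\theta^{-1}W'\big(m_-[F]+F\big),
$$

where $\partial_\theta^{-1}$ gives the primitive with zero mean. This is an ordinary differential equation with a smooth right-hand side on the admissible carriers, an open set in the Banach space of continuous periodic functions with zero mean. Its local flow is smooth and commutes with shifts of $\theta$. Smooth initial carriers therefore give smooth profiles. The mean potential is conserved:

$$
\partial_s\langle W(\Phi)\rangle=-2\langle\Phi_{\theta s}\Phi_s\rangle=0 . \tag{4}
$$

We fix a depth $U>0$ and a smooth initial carrier $F(u,\theta,0)$ that vanishes for $u\le0$ and is admissible for $u\le U$. We also fix $\tau>0$ such that the admissible solution of eq. (3) exists for $u\le U$ and $0\le s\le\tau$. Every sufficiently small $\tau$ qualifies.

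For $u>U$ we continue $\Phi(u,\theta,0)$ in any smooth, $\theta$-periodic way that equals $-1$ for large $u$. By causality this continuation has no influence on the region $u\le U$.

The main example is the *cosine packet* with a smooth envelope $a(u)\ge0$ that vanishes for $u\le0$:

$$
\Phi(u,\theta,0)=-\sqrt{1-\tfrac32a(u)^2}+a(u)\cos\theta . \tag{5}
$$

The first term is the shifted mean value that accompanies a wave of finite amplitude.

### B. Wave-packet in kink background

We place the kink at $x_0=\tau k$. Since the Lorentz factor of the packet is of order $k$, this fixes its proper time of flight. The initial conditions are

$$
\phi(x,0)=K(x-x_0)+1+\Phi(-x,-kx,0),\qquad \phi_t(x,0)=-\frac{d}{dx}\Phi(-x,-kx,0). \tag{6}
$$

They have finite energy and generate a global smooth solution. Nothing below changes if we add to $\phi_t$ a smooth term supported in $x\le0$ with $L^2$ norm $O(1/k)$. In particular, the carrier may be given the Klein–Gordon frequency $\sqrt{k^2+2}$ instead of $k$.

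A strong carrier produces zeros of $\phi$ by itself. We therefore locate the kink by averaging over one wavelength:

$$
\bar\phi(x,t)=\frac{k}{2\pi}\int_x^{x+2\pi/k}dy\,\phi(y,t),\qquad X(t)=\sup\{x:\bar\phi(x,t)\le0\}.
$$

For $x\ge t$ we have $\phi=K(x-x_0)$, so $X(t)\le t$ once $t\ge x_0$. Let $T=t-x_0$ be the time since the front reached the kink.

- The kink is **dragged** at depth $U$ if there is a $\delta>0$ such that, for all large $k$,
$$
t-U\le X(t)\le t\qquad\text{for } 0\le T\le\delta k .
$$
It then travels a distance proportional to $k$ with mean velocity $1-O(1/k)$.
- The kink **escapes** from depth $U$ if, for every sufficiently large fixed $T$, we have $X(t)<t-U$ for all large $k$.

These two behaviors exclude each other. From now on $V(u,y)$, $m_\pm(u)$, $r(u)$ and $\Delta(u)$ refer to the carrier on arrival, $f(u,\theta)=F(u,\theta,\tau)$, unless stated otherwise.

**Theorem 1.** *(a) If*

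$$
\int_0^U du\,\Delta(u)>M, \tag{7}
$$

*the kink is dragged at depth $U$.*

*(b) If $r(u)<0$ for $0<u\le U$, the kink escapes from depth $U$. More precisely, there is a constant $C$ such that, for every $T\ge1+U$,*

$$
\limsup_{k\to\infty}\ \sup_{0\le u\le U}\big|\bar\phi(t-u,t)-m_+(u)\big|\le C\,T^{-1/4}. \tag{8}
$$

**Theorem 2.** *There are $\tau_0>0$ and a function $A_c(\tau)=\sqrt{18/35}+O(\tau^2)$ such that the following holds for the cosine packet (5) and $0<\tau\le\tau_0$.*

*(a) If $0<a(u)<A_c(\tau)$ for $0<u\le U$, the kink escapes from depth $U$. The shape of the envelope and the size of $U$ are arbitrary.*

*(b) Let $A_c(\tau)<A\le4/5$ and $u_0>0$. For all sufficiently large $\ell$, every envelope with $a\le A$ on $[0,u_0]$ and $a=A$ on $[u_0,u_0+\ell]$ drags the kink at depth $U=u_0+\ell$.*

*(c) Uniformly for $0\le a\le4/5$, the tilt in criterion (7) is*

$$
\Delta=\frac{3\tau^2}{256}\,a^4\Big[(2-3a^2)(35a^2-18)+O(\tau^2)\Big]. \tag{9}
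$$

In part (b) the amplitude behind the depth $U$ is unrestricted.

## III. Analytic Results

We write $\|\cdot\|$ for the $L^2$ norm on $0\le u\le U$ at fixed time. Constants $C,c>0$ may depend on the profile, $U$ and $\tau$, but not on $k$ or $t$. The wave number $k$ is always large.

Two elementary tools are used repeatedly. If $g(u,\theta)$ is smooth and $\langle g\rangle=0$, one integration by parts gives

$$
\Big|\int_0^Udu\,g(u,ku)\,\chi(u)\Big|\le\frac Ck\int_0^Udu\,\big(|\chi|+|\chi_u|\big). \tag{10}
$$

If $BDw+Y_w(u,w)=0$ for some potential $Y$, multiplication by $Dw$ and by $Bw$ gives

$$
D\Big[\tfrac12(Dw)^2+Y\Big]+\partial_u(Dw)^2=0, \tag{11}
$$

$$
D\Big[\tfrac12(Bw)^2+Y\Big]+2\partial_u\big[Y(u,w)\big]=2Y_u . \tag{12}
$$

Here $Y_u$ is the derivative at fixed $w$.

### A. Propagation of pure wave-packet

Let $\phi^0$ be the solution obtained by omitting $K+1$ from eq. (6), and put $\eta=\phi^0-\Phi(u,ku,t/k)$.

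**Lemma 1.** *For $0\le t\le\tau k$,*

$$
k\|\eta\|+k\|D\eta\|+\|B\eta\|\le C,\qquad \sup_{0\le u\le U}|\eta|\le Ck^{-1/2}.
$$

*Proof.* By eq. (3),

$$
BD\eta+W'(\Phi+\eta)-W'(\Phi)=-R,\qquad R=k^{-2}\Phi_{ss}+2k^{-1}\Phi_{us}. \tag{13}
$$

Thus $|R|\le C/k$ and $|DR|\le C/k^2$. At $u=0$ we have $\eta=D\eta=0$. At $t=0$ we have $\eta=0$ and $D\eta=B\eta=-\Phi_s/k$.

Set $G=W(\Phi+\eta)-W(\Phi)-W'(\Phi)\eta$ and

$$
N=\int_0^Udu\,\Big[\tfrac12(D\eta)^2+G+R\eta\Big]+\frac{\Lambda}{k^2}\big(\|B\eta\|^2+1\big).
$$

We work on a time interval on which $|\eta|\le c_0$, where $c_0$ is a small constant. There $G=\frac12W''(\Phi)\eta^2+O(|\eta|^3)$.

The coefficient $W''(\Phi)$ need not be positive. Its mean, however, is the curvature of the averaged potential at its left minimum, which is bounded below by some $c>0$ for all $0\le s\le\tau$. Equation (10) therefore gives

$$
\int_0^Udu\,W''(\Phi)\eta^2\ge c\|\eta\|^2-\frac Ck\big(\|\eta\|^2+\|\eta\|\,\|\eta_u\|\big).
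$$

We insert $2\eta_u=B\eta-D\eta$ and use Young's inequality. For $c_0$ small and $\Lambda$ large, both fixed, this yields

$$
N\ge c\Big(\|\eta\|^2+\|D\eta\|^2+k^{-2}\|B\eta\|^2+k^{-2}\Big). \tag{14}
$$

Multiplying eq. (13) by $D\eta$ gives

$$
D\Big[\tfrac12(D\eta)^2+G+R\eta\Big]+\partial_u(D\eta)^2=\frac{\Phi_s}{k}\Big[W'(\Phi+\eta)-W'(\Phi)-W''(\Phi)\eta\Big]+\eta\,DR .
$$

The flux at $u=U$ has the favorable sign, and the right-hand side is bounded by $C\eta^2/k+C|\eta|/k^2$. Equation (13) also gives

$$
\frac{d}{dt}\|B\eta\|^2\le C\|B\eta\|\big(\|\eta\|+k^{-1}\big).
$$

Together with eq. (14), these estimates imply $dN/dt\le CN/k$. Since $N(0)\le Ck^{-2}$, we obtain $N\le Ck^{-2}$ for $t\le\tau k$.

Finally, $\sup\eta^2\le2\|\eta\|\,\|\eta_u\|\le C/k$. This improves the assumption $|\eta|\le c_0$, which by continuity holds up to $t=\tau k$. ∎

### B. Propagation in kink background

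We first show that the tail of the kink does not disturb the packet before the collision. Let $\zeta=\phi-\phi^0$.

**Lemma 2.** *There is a $T_0\ge0$, independent of $k$, such that $|\zeta|+|B\zeta|\le\frac12$ for $0\le t\le x_0-T_0$ and $0\le u\le U$.*

*Proof.* Consider a time interval $0\le t\le t'\le x_0$ on which $|\zeta|\le1$. By Lemma 1, $\phi^0$ is bounded, so $|DB\zeta|\le C|\zeta|$.

On the lines $u=0$ and $t=0$ we have $|\zeta|\le2e^{\sqrt2T}$. On $t=0$ also $|B\zeta|\le Ce^{\sqrt2T}$. Put $z(u)=\sup_{t\le t'}e^{-\sqrt2T}|\zeta|$. Integration in time at fixed $u$ gives

$$
|B\zeta|\le Ce^{\sqrt2T}\big(1+z(u)\big).
$$

Next we integrate $B\zeta$ along the left-moving light ray, backwards until it meets $u=0$ or $t=0$. This gives

$$
z(u)\le2+C\int_0^udu'\,\big(1+z(u')\big).
$$

Gronwall's inequality yields $|\zeta|+|B\zeta|\le C_1e^{\sqrt2T}$. Choose $T_0$ with $C_1e^{-\sqrt2T_0}\le\frac12$ and conclude by continuity. ∎

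The central quantity is the part of $E-P$, energy minus momentum, that lies ahead of the depth $U$:

$$
I(t)=\int_{-\infty}^Udu\,\Big[\tfrac12(D\phi)^2+W(\phi)\Big].
$$

By eq. (11), $I$ never increases. Initially $D\phi=K'(x-x_0)$, and the overlap of kink and packet is exponentially small in $k$. Equations (10) and (4) then give $I(0)=M+\int_0^Udu\,V(u,m_-)+O(1/k)$. Hence, for all $t\ge0$,

$$
\int_0^Udu\,\Big[\tfrac12(D\phi)^2+W(\phi)\Big]\le M+\int_0^Udu\,V(u,m_-)+\frac Ck . \tag{15}
$$

During the collision we subtract the frozen carrier and define

$$
\psi=\phi-f(u,ku).
$$

This function obeys $BD\psi=-W'(\phi)$, and it equals $K(T-u)$ for $u\le0$. From eq. (15),

$$
\|D\psi\|+\|\psi^2\|\le C . \tag{16}
$$

**Lemma 3.** *For all $T\ge-T_0$,*

$$
\|\psi_u\|\le C(1+T+T_0)^{3/2}\qquad\text{and}\qquad\|\psi_u\|^2\le Ck(1+T+T_0). \tag{17}
$$

*Proof.* By eq. (16) it suffices to bound $B\psi$. At $T=-T_0$,

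$$
\psi=\zeta+\eta+\Phi(u,ku,\tau-T_0/k)-f(u,ku).
$$

The carriers in the last two terms differ by $O(1/k)$, together with their derivatives in $u$ and $\theta$. Lemmas 1 and 2 thus give $\|B\psi\|\le C$ at this time.

For the first bound, eq. (16) implies

$$
\sup|\psi|^3\le1+3\|\psi^2\|\,\|\psi_u\|\le C(1+\|B\psi\|),\qquad \|W'(\phi)\|\le C(1+\sup|\psi|).
$$

Therefore $\frac{d}{dT}\|B\psi\|\le C(1+\|B\psi\|)^{1/3}$, which integrates to the claim.

For the second bound, multiply the equation for $\psi$ by $B\psi=B\phi-2(kf_\theta+f_u)$:

$$
D\Big[\tfrac12(B\psi)^2+W(\phi)\Big]+2\partial_uW(\phi)=2W'(\phi)\,(kf_\theta+f_u).
$$

By eq. (16), $\int_0^U du\,|W'(\phi)|\le C$. Since $W\ge0$, the integral of the bracket grows at a rate of at most $2W(K(T))+Ck\le Ck$. ∎

### C. Dragging of the kink

We prove Theorem 1(a). The difference $W(\psi+f)-V(u,\psi)$ is a cubic polynomial in $\psi$ whose coefficients have zero mean in $\theta$. By eqs. (10) and (16), its integral over $[0,U]$ is at most $C(1+\|\psi_u\|)/k$ in modulus.

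Let $0<\delta\le1$, $k\ge(1+T_0)/\delta$ and $0\le T\le\delta k$. The second bound in eq. (17) gives $\|\psi_u\|\le Ck\sqrt\delta$. Equation (15) becomes

$$
\int_0^Udu\,\big[V(u,\psi)-V(u,m_-)\big]\le M+C\sqrt\delta , \tag{18}
$$

with $C$ independent of $\delta$. Thus converting the packet to the well $m_+$ costs $\Delta$ per unit length, and the available budget is essentially the kink mass.

Since $V(u,m_+)<V(u,0)$ on the compact interval $[0,U]$, there is an $\varepsilon>0$ such that $V(u,y)\ge V(u,m_+)$ for all $y\ge-\varepsilon$. Let $Z$ be the set of $u\in[0,U]$ with $\psi<-\varepsilon$, and let $\Delta_{\max}=\max\Delta>0$.

Outside $Z$ the integrand in eq. (18) is at least $\Delta$. On $Z$ it is at least $\min(0,\Delta)\ge\Delta-\Delta_{\max}$. Hence the measure of $Z$ satisfies

$$
\Delta_{\max}\,|Z|\ge\int_0^Udu\,\Delta-M-C\sqrt\delta .
$$

The average of $f(u,ku)$ over one wavelength is $O(1/k)$, so

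$$
\|\bar\phi-\psi\|\le\frac Ck\big(1+\|\psi_u\|\big)\le C\sqrt\delta .
$$

By Chebyshev's inequality, $|\bar\phi-\psi|\ge\varepsilon$ only on a set of measure at most $C\delta$. We conclude that

$$
\big|\{u\in[0,U]:\bar\phi<0\}\big|\ \ge\ \frac{1}{\Delta_{\max}}\Big(\int_0^Udu\,\Delta-M\Big)-C\sqrt\delta .
$$

Under condition (7) the right-hand side is positive for small $\delta$. Then $X(t)\ge t-U$ for all $0\le T\le\delta k$. ∎

### D. Escape of the kink

We prove Theorem 1(b) by first letting $k\to\infty$ and then bounding the energy of the limit uniformly in time.

**The limit.** By eq. (16) and the first bound in eq. (17), the functions $\psi$ are bounded and equicontinuous on bounded subsets of the strip $T\ge0$, $0\le u\le U$. Every sequence $k\to\infty$ therefore has a subsequence along which $\psi$ converges locally uniformly to some $\psi_\infty$. The oscillating terms in $W'(\psi+f)$ converge weakly to zero, so

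$$
BD\psi_\infty+V_y(u,\psi_\infty)=0,\qquad\psi_\infty\big|_{u=0}=K(T).
$$

Put $T_1=1+U$. At $T=T_1$ the norms $\|D\psi_\infty\|$ and $\|B\psi_\infty\|$ are bounded independently of the subsequence. The same will hold for all constants below. The functions $B\psi_\infty$ and $D\psi_\infty$ are locally Lipschitz along right-moving and left-moving light rays, respectively. This justifies the balance laws (11) and (12) in integrated form.

Write $w=\psi_\infty-m_+(u)$. Then $BDw+Y_w=0$. Using $m_+^3-bm_++r=0$, we find

$$
Y(u,w)=V(u,m_++w)-V(u,m_+)=w^2\Big[\tfrac14(w+2m_+)^2+\rho\Big],\qquad\rho=-\frac{r}{2m_+}\ge0 ,
$$

$$
Y_u=w^2\big[(w+2m_+)\,m_+'+\rho'\big].
$$

The inequality

$$
w^2+|Y_u|\le CY \tag{19}
$$

holds in each of two situations:

1. Wherever $\psi_\infty\ge0$, because then $w+2m_+\ge\min m_+>0$.
2. For all $w$ when $u_1\le u\le U$, with any fixed $u_1>0$, because $\rho$ has a positive lower bound there.

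**Energy bounds.** On $u=0$ the functions $(Dw)^2=K'^2$ and $Y=W(K)$ decay exponentially in $T$. Since $Y\ge0$, integrating eq. (11) gives

$$
\|Dw\|\le C\quad(T\ge T_1),\qquad\int_{T_1}^\infty dT\,(Dw)^2\le C\quad(0\le u\le U). \tag{20}
$$

Suppose that eq. (19) holds on a rectangle $[T_1,T]\times[0,u]$, and let $H(u)=\int_{T_1}^TdT'\,Y$. Integrating eq. (12) over the rectangle gives

$$
\frac12\int_0^udu'\,(Bw)^2\Big|_T+2H(u)\le C+C\int_0^udu'\,H(u').
$$

The same inequality holds for every smaller $u$. By Gronwall's inequality,

$$
H(u)+\int_0^udu'\,(Bw)^2\Big|_T\le C , \tag{21}
$$

where $C$ does not depend on $T$.

We first apply this on $0\le u\le u_1$, for as long as $\psi_\infty\ge0$ there. In this first situation the constant is independent of $u_1$. Equations (20) and (21) bound $\partial_u\psi_\infty$ in $L^2(0,u_1)$, so

$$
\psi_\infty\ge K(T)-C\sqrt{u_1}\ge0.6-C\sqrt{u_1}.
$$

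This inequality also holds at $T=T_1$, by the initial bounds. Fix $u_1$ with $C\sqrt{u_1}\le0.1$. By continuity, $\psi_\infty\ge\frac12$ on $[0,u_1]$ for all $T\ge T_1$.

The two situations now cover the whole strip $T\ge T_1$. Hence eqs. (19) and (21) hold up to $u=U$ for all these times.

**Decay.** Let $p(T)=\int_0^Udu\,[\frac12(Dw)^2+Y]$. Equations (20) and (21) give

$$
\int_{T_1}^\infty dT\,p(T)\le C,\qquad\|w_u\|\le C .
$$

By eq. (11), $p(T)\le p(T')+\int_{T'}^\infty K'^2$ for $T_1\le T'\le T$. For $T\ge2T_1$ we average over $T'\in[T/2,T]$ and obtain $p(T)\le C/T$. For smaller $T$ this bound is immediate.

Equation (19) then gives $\|w\|^2\le C/T$, and so

$$
\sup_u w^2\le(1-K(T))^2+2\|w\|\,\|w_u\|\le C\,T^{-1/2}.
$$

At fixed $T$, the first bound in eq. (17) implies $\sup_u|\bar\phi-\psi|=O(k^{-1/2})$. Since the constants are independent of the subsequence, eq. (8) follows. As $\min m_+>0$, the kink escapes from depth $U$. ∎

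### E. Extraction of the critical amplitude

It remains to find the sign of $r$ for the cosine packet. In this subsection $a$ is a parameter with $|a|\le\frac45$, and

$$
b_0=1-\tfrac32a^2\ge\tfrac1{25},\qquad m=-\sqrt{b_0}.
$$

These initial carriers form a compact admissible family, so their profiles exist on a common interval $|s|\le\tau_0$. Equation (3) and the data (5) are invariant under $(\theta,s)\to(-\theta,-s)$. Hence $m_-$, $b$ and $r$ are even in $s$.

At $s=0$ we have $F=a\cos\theta$ and

$$
\Phi-\Phi^3=n_1\cos\theta+n_2\cos2\theta+n_3\cos3\theta,
$$

$$
n_1=a\Big(\tfrac{15}{4}a^2-2\Big),\qquad n_2=-\tfrac32ma^2,\qquad n_3=-\tfrac14a^3 .
$$

Equation (3) and its $s$-derivative give, at $s=0$,

$$
2F_s=S:=n_1\sin\theta+\frac{n_2}{2}\sin2\theta+\frac{n_3}{3}\sin3\theta,\qquad 4F_{\theta ss}=(1-3\Phi^2)\,S,
$$

where $1-3\Phi^2=-2b_0-6ma\cos\theta-\frac32a^2\cos2\theta$. With $\nu=n_1+\frac13n_3=a(\frac{11}{3}a^2-2)$, we compute

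$$
4\langle FF_s^2\rangle=\tfrac14\,a\,n_2\,\nu,
$$

$$
4\langle F^2F_{ss}\rangle=-\frac{a^2}{4}\big\langle\sin2\theta\,(1-3\Phi^2)S\big\rangle=\tfrac18a^2b_0n_2-\tfrac14\,a\,n_2\,\nu .
$$

Since $r_{ss}=6\langle FF_s^2\rangle+3\langle F^2F_{ss}\rangle$, it follows that

$$
r_{ss}\big|_{s=0}=\frac{3}{32}\,a\,n_2\,(2\nu+ab_0)=\frac{3}{128}\sqrt{b_0}\;a^4\,(35a^2-18). \tag{22}
$$

The remainder must be controlled uniformly near $a=0$, because the envelope vanishes at the front. The function $r(a,s)$ is smooth and of order $a^3$. It is even in $a$, as the shift $\theta\to\theta+\pi$ shows, so it is of order $a^4$. It is also even in $s$ and vanishes at $s=0$. Taylor's theorem gives

$$
r=a^4s^2\,h(a,s),\qquad h(a,0)=\frac{3}{256}\sqrt{b_0}\,(35a^2-18),
$$

with $h$ smooth and even in $s$. Together with $\Delta=2\sqrt b\,r+O(r^3)$, this proves eq. (9).

On $[0,\frac45]$ the function $h(a,0)$ has exactly one zero, at $a=\sqrt{18/35}$, and this zero is simple. After decreasing $\tau_0$, the implicit function theorem shows that $h(a,\tau)$ also has exactly one zero there, namely $A_c(\tau)=\sqrt{18/35}+O(\tau^2)$. The function $h$ is negative below this zero and positive above it.

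Theorem 2(a) now follows from Theorem 1(b). In Theorem 2(b), the plateau has a constant tilt $\Delta_A>0$, so

$$
\int_0^Udu\,\Delta\ge\ell\,\Delta_A-C\tau^2u_0 .
$$

This exceeds $M$ for large $\ell$, and Theorem 1(a) applies. ∎

The small-amplitude limit provides a check. To second order in $a$, eq. (3) is solved by

$$
F=a\cos(\theta+s)-\tfrac14a^2\big[\cos(2\theta+2s)-\cos(2\theta+s/2)\big].
$$

This gives $r=-\frac3{16}a^4[1-\cos(3s/2)]+O(a^6)$, in agreement with eq. (22). The non-oscillating part corresponds to $\Delta=-\frac38a^4$. Reference [5] uses a potential twice as large, so in its units this is a pull of $\frac34a^4$ towards the source. That is the high-frequency limit of the force obtained there, in eq. (47).

The threshold depends on the shape of the carrier. For

$$
F(u,\theta,0)=a(u)\,(\cos\theta+\cos2\theta)
$$

we have $r=\frac34a^3>0$ already at $s=0$. Take any small plateau amplitude $A>0$. By continuity, the tilt on the plateau remains positive for all sufficiently small $\tau$, independently of its length. Criterion (7) then holds for a long enough plateau. Such packets drag the kink at arbitrarily small amplitude.

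## IV. Summary and Outlook

We have proved that a wave-packet can capture and transport the $\phi^4$ kink, and we have determined the amplitude at which this becomes possible for high-frequency cosine packets. In flight the carrier develops a non-zero third moment, which tilts the averaged double well. Below $A_c$ the tilt favors the vacuum ahead of the kink, and the kink drops back through the packet. Above $A_c$ it favors the vacuum behind. The monotonicity of $E-P$ then prevents the kink from crossing any stretch whose integrated tilt exceeds $M$.

The results have the following limits.

- They are asymptotic in $k$, and the packet includes the mean shift in eq. (5). The explicit value of $A_c$ requires small $\tau$, whereas Theorem 1 does not.
- Dragging is established for a time proportional to $k$. On longer time scales the carrier changes shape, and we make no claim.
- Escape is established at every depth up to which the envelope is non-zero.
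- Criterion (7) is sufficient. We have not shown that it gives the shortest packet that drags.
- $X(t)$ follows the foremost transition between the two wells. Pair creation further back is not excluded.

The critical parameters reported in ref. [6] are $a_0=0.201$ and $\sigma_k=2$. They correspond to a peak amplitude $\sqrt\pi\,a_0\sigma_k\approx0.713$, close to $\sqrt{18/35}\approx0.717$. That packet, however, is short, has $k=4$ and contains no mean shift. It lies outside our hypotheses, and the agreement may be accidental.

Two extensions suggest themselves. Following eq. (3) to longer flights would show how the threshold varies with the distance to the kink. It would also be interesting to learn whether the kink is eventually released when the tilt changes sign.
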